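\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\OPT}{\mathsf{OPT}}
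\newcommand{\Hol}{\mathsf{Hol}}
\DeclareMathOperator{\spk}{sp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\clip}{clip}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Query Complexity of Active Regression for\\ Arbitrary Models and Monotone Link Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper characterizes the worst-case query complexity of agnostic active $\ell_p$-regression for every bounded real-valued model and every fixed $p\ge1$. The answer is a scale-sensitive combinatorial parameter, the \emph{spike dimension}: the largest number of points on which the model can fit a random set of label spikes. Any algorithm with a constant-factor guarantee needs a constant fraction of this many queries, even if its output may lie outside the model. Conversely, $L=\poly(\log(1/\delta)/\eps)$ times the dimension, taken at a scale finer by a factor $L$, suffices to find a member of the model with loss at most $(1+\eps)\OPT+\delta n$ on $n$ points.

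For single-index models $f(Ax)$, the characterization determines which monotone links admit a guarantee without the additive term $\eps\norm{Ax^*}_p^p$ of earlier work. For every nonconstant continuous monotone $f$, high-accuracy regression takes $d^{\max\{1,\alpha p/2\}+o(1)}$ queries, up to $\poly(\log(n/\delta)/\eps)$ factors, where $\alpha$ is the Assouad dimension of the measure $df$. When $\alpha=\infty$, it takes $\Omega(n)$ queries already for $d=3$.
\end{abstract}

\section{Introduction}

In active regression, $n$ data points are known in advance, their labels $b\in\R^n$ are arbitrary, and each label must be paid for with a query. The aim is to fit a model to all the labels after reading few of them. For the linear problem $\min_x\norm{Ax-b}_p$ with $A\in\R^{n\times d}$, a $(1+\eps)$-approximation costs $d^{\max\{1,p/2\}}$ queries, up to logarithms and a power of $1/\eps$~\cite{CP19,CD21,PPP21,MMWY22}. Constraints on $x$ can lower this cost~\cite{GKMMZ26}.

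The main nonlinear example has been the single-index model $f(Ax)$, in which a $1$-Lipschitz link $f$ acts on each entry. Gajjar, Hegde and Musco~\cite{GHM23} proved that relative error requires exponentially many queries in $d$ when $f$ is the ReLU. They therefore studied the mixed guarantee
\begin{equation}\label{eq:mixed}
\norm{f(A\hat x)-b}_p^p\le C\norm{f(Ax^*)-b}_p^p+\eps\norm{Ax^*}_p^p,
\end{equation}
where $x^*$ is an optimal solution. For a large constant $C$, the dependence on $d$ was brought down to that of linear regression in~\cite{GTXHLM24,HLST24}. Li and Tai~\cite{LT25} then reached $C=1+\eps$ with $\tilde O(d^{\max\{1,p/2\}}/\eps^{\max\{2,p\}})$ queries. Most recently, In, Li, Tai and Wu~\cite{ILTW26} obtained the same bound, up to $\poly\log n$ factors, when the link is unknown, and proved a nearly matching lower bound for a known link when $p>2$.

These results for single-index models sample by the Lewis weights of $A$ and use the Lipschitz condition to compare the model with a linear one. They leave two basic questions open.

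\emph{What determines the query complexity of a general model?} Outside the reach of Lewis weights there is no evident sampling rule. Nor is it evident whether the known hard instances, which hide a few large labels, represent all the ways in which the problem can be hard.

\emph{For which links can the additive term be removed?} The term $\eps\norm{Ax^*}_p^p$ persists even when the model fits the labels perfectly, and the known bounds pay polynomially to reduce it.

The closest work on the first question concerns binary labels. Hanneke and Yang~\cite{HY15} bounded the minimax label complexity of active classification from both sides in terms of the star number and the VC dimension. Price and Zhou~\cite{PZ23} gave a classification algorithm whose overhead over the optimum is logarithmic in the size of the class. A real-valued star number gives upper bounds for well-specified interactive problems~\cite{FRSX21}. For the related task of sparsifying a binary code, Brakensiek and Guruswami~\cite{BG25} showed by an entropy argument that embedded identity matrices are the only obstruction. We know of no earlier characterization of agnostic active regression for general real-valued models.

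\subsection{Our Results}

Fix $p\ge1$ and $\delta\in(0,1/2)$. A \emph{model} on a domain $\cX$ is a nonempty set $\cH$ of hypotheses. Each $h\in\cH$ has a prediction $h(a)\in[-1,1]$ and a regularizer $\rho_h(a)\ge\delta$ at each $a\in\cX$. An instance consists of known points $a_1,\dots,a_n\in\cX$, possibly with repetitions, and hidden labels $b\in[-1,1]^n$. Put
\[
F_b(h)=\sum_{i=1}^n\bigl(|h(a_i)-b_i|^p+\rho_h(a_i)\bigr),\qquad \OPT_b=\inf_{h\in\cH}F_b(h).
\]
With $\rho\equiv\delta$, a $(1+\eps)$-approximate minimizer of $F_b$ has relative error $\eps$ and additive error at most $\delta$ per point. Adding $\eps|\ip{a}{x}|^p$ to the regularizer gives the additive term of~\eqref{eq:mixed}.

\begin{definition}[Spike dimension]\label{def:spike}
Let $\kappa\in(0,1/2)$. A \emph{$\kappa$-spike system} of size $N$ consists of points $a_1,\dots,a_N$, a vector $u\in\R^N$, a height $\sigma\neq0$ with $u_i,u_i+\sigma\in[-1,1]$ for all $i$, and an integer $1\le k\le N/4$, with the following property. For at least half of the $k$-subsets $T\subseteq[N]$, some $h\in\cH$ satisfies
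\[
F_{u+\sigma\one_T}(h)\le\kappa\,k|\sigma|^p .
\]
The \emph{spike dimension} $\spk_\kappa(\cH,\rho)$ is the supremum of the sizes of such systems, or $0$ if there are none.
\end{definition}

The spikes have total mass $k|\sigma|^p$, so the model must explain all but a $\kappa$-fraction of it. The case $k=1$ is a real-valued star, and the case $k\asymp N$ is a form of shattering with a margin~\cite{ABCH97}. Our main theorem says that spike systems are the only obstruction to active regression.

\begin{theorem}\label{thm:main}
Let $p\ge1$ and $\eps,\kappa,\delta\in(0,1/2)$. There is $L\le(\ln(1/\delta)/(\eps\kappa))^{C_p}$, where $C_p$ depends only on $p$, such that the following hold for every model.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item There is a randomized algorithm that, on every instance, makes at most
\[
L\cdot\bigl(1+\spk_\kappa(\cH,\rho/L)\bigr)
\]
queries in at most $L$ adaptive rounds, and returns $\hat h\in\cH$ with $F_b(\hat h)\le(1+\eps)\OPT_b$ with probability at least $0.9$.
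\item Suppose that an algorithm, on every instance, returns with probability at least $0.9$ a vector $\hat b\in\R^n$ with $\norm{\hat b-b}_p^p\le\OPT_b/(100\cdot2^p\kappa)$. Then it makes at least $\spk_\kappa(\cH,\rho)/100$ queries in the worst case.
\end{enumerate}
\end{theorem}

The factor $L$ does not depend on $n$, nor on any dimension or covering number of $\cH$. As with the fat-shattering dimension in passive learning, the two bounds evaluate the dimension at different scales, here $\rho/L$ and $\rho$. Combining them shows that accuracy can always be amplified.

\begin{corollary}\label{cor:boost}
Let $K\ge1$, and let $L$ be as in Theorem~\ref{thm:main} with $\kappa=1/(100\cdot2^pK)$. Suppose that, for the regularizer $\rho/L$, $q$ queries always suffice to find an arbitrary vector of loss at most $K\cdot\OPT_b$. Then, for the regularizer $\rho$, $L(1+100q)$ queries suffice to find a $(1+\eps)$-approximate minimizer in $\cH$.
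\end{corollary}

We turn to the second question. In \emph{high-accuracy single-index regression}, we are given $f$, $A$, a starting point $x_0$ (for example $0$) and a bound $B\ge\norm{f(Ax_0)-b}_p$. We seek $\hat x$ such that, with probability at least $0.9$,
\begin{equation}\label{eq:high}
\norm{f(A\hat x)-b}_p^p\le(1+\eps)\OPT+\delta B^p,\qquad \OPT=\inf_x\norm{f(Ax)-b}_p^p,
\end{equation}
at a cost polylogarithmic in $1/\delta$. Such a guarantee is a relative-error guarantee whenever $\OPT\ge\delta B^p/\eps$, so a very crude bound $B$ is enough.

Let $f:\R\to\R$ be continuous and nonconstant. For a nondegenerate compact interval $I$, write $\osc_I f=\max_If-\min_If$. Let $D_f(\lambda)$ be the least $D$ such that $\osc_Jf\le D\osc_If$ whenever $I\subseteq J$ and $|J|\le\lambda|I|$, with $D_f(\lambda)=\infty$ if there is no such $D$. Define
\[
\alpha(f)=\inf_{\lambda>1}\frac{\ln D_f(\lambda)}{\ln\lambda}\in[1,\infty].
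\]
For monotone $f$, this is the Assouad dimension of the measure $|df|$~\cite{Fraser20}. It is finite exactly when this measure is doubling, that is, when $f$ is quasisymmetric.

\begin{theorem}\label{thm:link}
Let $p\ge1$, let $f$ be continuous and nonconstant, and put $\alpha=\alpha(f)$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $f$ is monotone and $\alpha<\alpha'<\infty$, then $d^{\max\{1,\alpha'p/2\}}\poly(\log(n/\delta)/\eps)$ queries suffice for~\eqref{eq:high}, for every $A\in\R^{n\times d}$. The polynomial depends only on $f$, $\alpha'$ and $p$.
\item If $\alpha<\infty$, then $\Omega(\max\{d,(d/\log d)^{\alpha p/2}\})$ queries are necessary, for some $n\le d^{O(1)}$.
\item If $\alpha=\infty$, then $n/100$ queries are necessary for $d=3$ and every $n\ge4$.
\end{enumerate}
Parts (b) and (c) hold even if $\delta=2^{-p}/200$, the factor $1+\eps$ is replaced by any constant $K$, and the output may be any vector in $\R^n$.
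\end{theorem}

For example, the leaky ReLU and all other bi-Lipschitz links have $\alpha=1$. The power link $\sgn(t)|t|^s$ has $\osc_If\asymp_s|I|(\max_I|t|)^{s-1}$, and hence $\alpha=\max\{1,s\}$. Thus $f(t)=t^3$ costs $d^{3+o(1)}$ queries for $p=2$ and $d^{3/2+o(1)}$ queries for $p=1$. A link with a finite limit at $+\infty$ or $-\infty$ has $\alpha=\infty$; this covers the ReLU, sigmoid, softplus and GELU. Proposition~\ref{prop:necessary} shows that part (a) fails for non-adaptive algorithms, and that its dependence on $\log(1/\delta)$ cannot be removed.

Unknown links fit into the same framework. For $s\in(0,1]$, let $\Hol_s$ be the set of functions with $f(0)=0$ and $|f(t)-f(t')|\le|t-t'|^s$ for all $t,t'$.

\begin{corollary}\label{cor:holder}
Fix $p\ge1$ and $s\in(0,1]$. Given $A$ and $B\ge\norm b_p$, one can use $d^{\max\{1,sp/2\}}\poly(\log(n/\delta)/\eps)$ queries to find $(\hat f,\hat x)\in\Hol_s\times\R^d$ such that, with probability at least $0.9$,
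\[
\norm{\hat f(A\hat x)-b}_p^p\le(1+\eps)\inf_{f\in\Hol_s,\,x}\bigl(\norm{f(Ax)-b}_p^p+\eps\norm{Ax}_{sp}^{sp}\bigr)+\delta B^p.
\]
\end{corollary}

For $s=1$ this gives the dependence on $d$ in~\cite{ILTW26}. In that case their bound is better, since it is non-adaptive, needs no $B$, and has a smaller power of $1/\eps$. We have not optimized $C_p$. Our results concern queries only: the algorithm comes from the minimax theorem and is not claimed to run in polynomial time.

\subsection{Technique Overview}

\paragraph{Upper Bound.}
By the minimax theorem we may assume that $b$ is drawn from a known prior. After querying, the algorithm draws a label vector from the posterior and returns a near-best hypothesis for it. This is Thompson sampling. Its information-theoretic analysis is due to Russo and Van Roy~\cite{RV16} and was combined with minimax duality in~\cite{BDKP15}. The benefit here is that the expected excess loss, or regret, is a sum over coordinates. Its $i$-th term measures the dependence between $b_i$ and the optimal prediction at $a_i$, so no uniform convergence is needed.

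We measure the remaining uncertainty by a potential that sums, over the coordinates, an entropy weighted by the loss. If the regret is large, then many coordinates carry a bit $\tau_i$, determined by $b_i$, that is correlated with the optimal prediction. Each bit has probability at most some $\pi$, which may be tiny.

The central step is a compression lemma. On $N$ such coordinates, with $N$ well above the spike dimension, the optimal hypothesis has a description of entropy much less than $\pi N$. The description may abstain on a small fraction of the points, and it errs on far fewer than $\pi N$ of the others. A description this short cannot be informative about $N$ independent bits of probability $\pi$. The bits are therefore dependent, and querying some of them reduces the potential by a factor $1-1/L$. Because the decrease is multiplicative, the size of the model never enters the bound.

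To prove the compression lemma, we reveal the rounded predictions at random points until the predictions at further random points are nearly independent. This is the pinning, or correlation rounding, argument of~\cite{Montanari08,BRS11,RT12}. A sequential coupling in the style of Marton~\cite{Marton86} replaces them by exactly independent values. If many of these values are still uncertain, rejection sampling turns them into a spike system. The rejection step also raises the density of the spikes until they outweigh all the small predictions together. This is what allows a weak correlation, the obstacle to a $(1+\eps)$-approximation, to produce a lower bound against a large constant factor.

For single-index models it then remains to bound the size of a spike system. This requires only Lewis weights and the contraction principle.

\paragraph{Lower Bound.}
An algorithm that reads a small fraction of a spike system cannot locate most of the spikes. To build such systems from a link, we take an interval on which $f$ varies little and a nearby point at which it differs greatly. Nearly orthogonal rows, as in~\cite{ILTW26}, let us send any one row to that point while keeping the others in the interval.

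\section{Preliminaries}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and $\clip(t)=\min\{1,\max\{0,t\}\}$. The vector $\one_T$ is the indicator of $T$. The symbols $C_p$ and $c_p$ denote positive constants that depend only on $p$ and may change between occurrences. Entropy $\bH$ and mutual information $\bI$ use natural logarithms. For a random variable $X\ge0$, put $\Ent X=\E X\ln X-\E X\ln\E X$.

Let $\ell=\ln(1/\delta)/(\eps\kappa)$, so that $\ell>2$. A positive function of $p,\eps,\kappa,\delta$ is \emph{moderate} if it lies between $\ell^{-C_p}$ and $\ell^{C_p}$. Products and fixed powers of moderate quantities are moderate.

\paragraph{Lewis weights.}
The following standard fact is used only for single-index models; see~\cite{CP15} and~\cite[Appendix~A]{ILTW26}.

\begin{lemma}\label{lem:lewis}
Let $r\ge2$, and let $\cV\subseteq\R^N$ be a subspace of dimension at most $d$. There is a matrix $U$ with column space $\cV$ and rows $U_i$ such that $\sum_i\norm{U_i}_2^r\le d$ and $\norm x_2\le d^{1/2-1/r}\norm{Ux}_r$ for all $x$.
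\end{lemma}

\section{Upper Bound}

\subsection{General Models}

Fix $a_1,\dots,a_n$. Choose a grid $\cY\subset[-1,1]$ with $|\cY|\le C_p/(\eps\delta)$, such that rounding a label to $\cY$ changes its loss against any prediction by at most $\eps\delta$. For now, assume that $b\in\cY^n$. For each such $b$, fix $h_b\in\cH$ with $F_b(h_b)\le(1+\eps)\OPT_b$.

Let $\mu$ be a distribution on $\cY^n$. Draw $b,b'$ independently from $\mu$, and write $h=h_b$ and $h'=h_{b'}$. The \emph{value} and the \emph{regret} of $\mu$ are
\[
V(\mu)=\E F_b(h),\qquad R(\mu)=\E F_b(h')-\E F_b(h).
\]
The value is linear in $\mu$ and is at least $\delta n$. Let $\nu_i$ be the law of $b_i$, and let $\phi(t)=t\ln(e/t)$ with $\phi(0)=0$. The \emph{potential} of $\mu$ is
\begin{equation}\label{eq:potential}
\Psi(\mu)=\sum_{i=1}^n\psi(\nu_i),\qquad \psi(\nu)=\min_{c\in[-1,1]}\sum_{y\in\cY}|y-c|^p\,\phi(\nu(y)).
\end{equation}
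Let $c_i$ attain the minimum for $\nu_i$. Put $\Lambda=\ln(2^p|\cY|/\delta)\ge1$, which is moderate.

\begin{lemma}\label{lem:potential}
For every $\mu$,
\[
\sum_i\E|b_i-c_i|^p\le\Psi\le\min\{\Lambda(R+V),\,2\Lambda n\}
\qquad\text{and}\qquad
R\le\eps V+C_p\eps^{1-p}\Psi .
\]
\end{lemma}

\begin{proof}
On $[0,1]$ we have $t\le\phi(t)\le\Lambda t+e^{-\Lambda}$. This gives the lower bound on $\Psi$. It also gives $\psi(\nu_i)\le\Lambda\E|b_i-c|^p+\delta$ for all $c\in[-1,1]$. Taking $c=0$ yields $\Psi\le2\Lambda n$. Averaging over $c=h'(a_i)$, which is independent of $b$, and using $\rho\ge\delta$, yields $\Psi\le\Lambda\E F_b(h')=\Lambda(R+V)$.

Identify hypotheses with their prediction vectors. Since $h'-b=(h'-b')+(b'-b)$, Minkowski's inequality gives
\[
(\E\norm{h'-b}_p^p)^{1/p}\le(\E\norm{h-b}_p^p)^{1/p}+2\Psi^{1/p}.
\]
The regularizers of $h$ and $h'$ have the same expectation. The last claim now follows from $(s+t)^p\le(1+\eps)s^p+C_p\eps^{1-p}t^p$.
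\end{proof}

The main step of the analysis is the following theorem. Here $\mu|b_Q$ denotes the posterior given the labels in $Q$.

\begin{theorem}[Progress]\label{thm:progress}
There are moderate $\xi\in(0,1)$ and $L_0\ge1$ with the following property. If $R(\mu)>\eps V(\mu)$, then some $Q\subseteq[n]$ with $|Q|\le L_0(1+\spk_\kappa(\cH,\rho/L_0))$ satisfies
\[
\E\,\Psi(\mu|b_Q)\le(1-\xi)\Psi(\mu).
\]
\end{theorem}

The proof occupies Appendices~\ref{app:local} to~\ref{app:progress}. We first deduce the upper bound from it.

\begin{algorithm}[t]
\caption{Active Regression with a Known Prior}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE a prior $\mu_0$; query access to $b\sim\mu_0$; a number of rounds $t$
\STATE $\mu\gets\mu_0$
\WHILE{$R(\mu)>\eps V(\mu)$ and fewer than $t$ rounds have been made}
\STATE Query a set $Q$ given by Theorem~\ref{thm:progress}
\STATE $\mu\gets\mu|b_Q$
\ENDWHILE
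\STATE Draw $b'\sim\mu$ and return $h_{b'}$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Run Algorithm~\ref{alg:main}, and let $\mu$ be its final posterior. Let $\Psi^*$ equal $\Psi(\mu)$ if all $t$ rounds are made, and $0$ otherwise. By Theorem~\ref{thm:progress}, induction on $t$, and Lemma~\ref{lem:potential},
\[
\E\Psi^*\le(1-\xi)^t\Psi(\mu_0)\le e^{-\xi t}\cdot2\Lambda V(\mu_0)/\delta .
\]
However the loop ends, $R(\mu)\le\eps V(\mu)+C_p\eps^{1-p}\Psi^*$. Moreover $\E V(\mu)=V(\mu_0)$, by linearity. Take $t=\lceil\xi^{-1}\ln(2C_p\Lambda/(\eps^p\delta))\rceil$, which is moderate. The output $\hat h$ then satisfies
\[
\E F_b(\hat h)=\E\bigl(V(\mu)+R(\mu)\bigr)\le(1+2\eps)\,\E_{b\sim\mu_0}F_b(h_b).
\]

Now consider a zero-sum game. One player chooses $b\in\cY^n$. The other chooses a deterministic algorithm with at most $t$ rounds of the stated size and an output in $\{h_{b'}:b'\in\cY^n\}$, and pays $F_b(\hat h)-(1+2\eps)F_b(h_b)$. Both strategy sets are finite. We have shown that every mixed strategy of the first player has a response with nonpositive expected payment. By the minimax theorem, a single randomized algorithm satisfies $\E F_b(\hat h)\le(1+2\eps)F_b(h_b)$ for all $b\in\cY^n$.

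For general $b$, round each queried label to $\cY$. Since $\rho\ge\delta$, rounding changes every $F_b(h)$ by a factor of at most $1+\eps$. Hence
\[
\E F_b(\hat h)\le(1+\eps)^3(1+2\eps)\OPT_b\le(1+12\eps)\OPT_b.
\]
Apply Markov's inequality to $F_b(\hat h)-\OPT_b\ge0$, and replace $\eps$ by $\eps/120$. We may take $L=tL_0$, because decreasing the regularizer cannot decrease the spike dimension.
\end{proof}

\subsection{Single-Index Models}

Both applications rest on the next lemma, which is proved in Appendix~\ref{app:subspace}.

\begin{lemma}\label{lem:subspace}
Let $r\ge2$, $\Gamma\ge1$, $1\le k\le N/4$ and $\theta\in(0,1]$, and suppose that
\begin{equation}\label{eq:theta}
\theta\ln\frac{eN}{\theta k}\le2^{-8}.
\end{equation}
Let $\cV\subseteq\R^N$ be a subspace of dimension at most $d$. Let $\cP$ be a finite set of tuples $\varphi=(\varphi_1,\dots,\varphi_N)$ of $1$-Lipschitz functions $\R\to[0,1]$, such that $\varphi_i(0)$ does not depend on $\varphi$. Suppose that for at least half of the $k$-subsets $T$ there are $z\in\cV$, $\varphi\in\cP$ and $X\subseteq[N]$ with
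\[
|X|\le\theta k,\qquad\sum_{i\notin X}|z_i|^r\le\Gamma k,\qquad\varphi_i(z_i)=\one_T(i)\ \text{ for all }i\notin X.
\]
Then $N\le C_r\,\Gamma\,d^{r/2}\ln(2|\cP|)$.
\end{lemma}

In the next two proofs, the domain is the set of row indices of $A$, and we may assume $B>0$. We apply Theorem~\ref{thm:main}(a) with $\delta_0=\delta/(2^pn)$ in place of $\delta$, and with $\kappa=c/\ln(1/(\eps\delta_0))$ for a small constant $c$. Then $L=\poly(\log(n/\delta)/\eps)$. Any spike system for $\rho/L$ has $N\delta_0/L\le2^pk$. Consequently, for any given constant $C\ge1$, condition~\eqref{eq:theta} holds for $\theta=C\kappa$ once $c$ is small enough.

\begin{proof}[Proof of Theorem~\ref{thm:link}(a)]
Inserting an intermediate interval shows that $D_f(\lambda\lambda')\le D_f(\lambda)D_f(\lambda')$. Some $\lambda_0>1$ has $D_f(\lambda_0)\le\lambda_0^{\alpha'}$, so $D_f(\lambda)\le D\lambda^{\alpha'}$ for all $\lambda\ge1$, where $D=\lambda_0^{\alpha'}$. Also, $f$ is onto $\R$. Otherwise its oscillation on $[t,2t]$ or on $[-2t,-t]$ would tend to $0$ as $t\to\infty$, while its oscillation on $[-2t,2t]$ would not.

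Let $\cH=\{x:\norm{f(Ax)-f(Ax_0)}_p\le2B\}$. This set contains every $x$ whose loss is at most that of $x_0$. Use the predictions $(f(Ax)-f(Ax_0))/(2B)$, the labels $(b-f(Ax_0))/(2B)$ and the regularizer $\rho\equiv\delta_0$. A $(1+\eps)$-approximate minimizer satisfies~\eqref{eq:high}. It remains to show that spike systems have size $O(d^{r/2})$, where $r=\max\{2,\alpha'p\}$.

Consider a spike system with rows $a_1,\dots,a_N$. In the original units, for at least half of the $k$-subsets $T$ there is $x$ such that
\[
\sum_i\Delta_i^p\le\kappa k|\sigma|^p,\qquad\text{where }\Delta_i=|f(\ip{a_i}{x})-u_i-\sigma\one_T(i)|.
\]
Fix $s_i,t_i$ with $f(s_i)=u_i$ and $f(t_i)=u_i+\sigma$. Put
\[
w_i=\frac{\ip{a_i}{x}-s_i}{t_i-s_i},\qquad\omega_i=\min\{1,|w_i-\one_T(i)|\}.
\]
The vector $w$ lies in a fixed subspace of dimension at most $d+1$.

Suppose $\omega_i>0$. Let $I$ be the interval of length $\omega_i|t_i-s_i|$ that starts at $t_i$ if $i\in T$, or at $s_i$ otherwise, and extends toward $\ip{a_i}{x}$. By monotonicity, $\osc_If\le\Delta_i$. The union of $I$ with the segment between $s_i$ and $t_i$ is an interval of length at most $2|I|/\omega_i$. Therefore $|\sigma|\le D(2/\omega_i)^{\alpha'}\Delta_i$. It follows that
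\[
\sum_i\omega_i^r\le\sum_i\omega_i^{\alpha'p}\le\kappa'k,\qquad\text{where }\kappa'=(2^{\alpha'}D)^p\kappa\le1.
\]
The set $X=\{i:\omega_i>1/3\}$ has at most $3^r\kappa'k$ elements, and $\sum_{i\notin X}|w_i|^r\le2^rk$. Apply Lemma~\ref{lem:subspace} with $z=3w$, $\Gamma=6^r$, $\theta=3^r\kappa'$ and the single tuple $\varphi_i(t)=\clip(t-1)$. This gives $N=O(d^{r/2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
Let $\cH=\{(f,x)\in\Hol_s\times\R^d:\norm{f(Ax)}_p\le2B\}$. Every pair outside $\cH$ is worse than $x=0$. Divide predictions and labels by $2B$, and use the regularizer $\delta_0+\eps|\ip{a}{x}|^{sp}/(2B)^p$. Again it suffices to bound the size $N$ of a spike system.

Return to the original units. The substitution $f(t)\mapsto f(|\sigma|^{1/s}t)/\sigma$ preserves $\Hol_s$. After rescaling $x$ and $u$ accordingly, we may assume $\sigma=1$. For at least half of the sets $T$, there are then $f\in\Hol_s$ and $w=(\ip{a_i}{x})_{i\le N}$ with
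\[
\sum_i|f(w_i)-u_i-\one_T(i)|^p+\frac\eps L\sum_i|w_i|^{sp}\le\kappa k.
\]
Put $M=(L/\eps)^{1/(sp)}$ and $r=\max\{2,sp\}$. Let $X$ consist of the indices with $|w_i|>M$ or $|f(w_i)-u_i-\one_T(i)|>1/6$. Then $|X|\le(1+6^p)\kappa k$ and $\sum_{i\notin X}|w_i|^r\le M^rk$.

Take the shortest run of consecutive multiples of $24^{-1/s}$ that spans $[-M,M]$. Round $f$ at these knots to the nearest multiple of $1/24$, interpolate linearly, and extend by constants. The resulting function $g$ is $O_s(1)$-Lipschitz, vanishes at $0$, and is within $1/6$ of $f$ on $[-M,M]$. Each increment between knots has at most five possible values, so there are $\exp(O_s(M))$ such functions.

The functions $\varphi_i(t)=\clip(3(g(t)-u_i)-1)$ satisfy $\varphi_i(w_i)=\one_T(i)$ for $i\notin X$. After rescaling their argument by a constant, Lemma~\ref{lem:subspace} gives $N=O(M^{r+1}d^{r/2})$.
\end{proof}

We do not know the best exponent $C_p$ in Theorem~\ref{thm:main}, or the exponent of $d$ for non-monotone links with $\alpha(f)<\infty$.

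\section{Lower Bound}

\begin{lemma}\label{lem:hidden}
Let $u\in\R^N$, $\sigma\ne0$ and $1\le k\le N/4$. Let $b=u+\sigma\one_T$ for a uniformly random $k$-subset $T$. If an adaptive algorithm makes at most $N/100$ queries and returns $\hat b$, then
\[
\Pr\Bigl[\norm{\hat b-b}_p^p\le\frac{k|\sigma|^p}{100\cdot2^p}\Bigr]\le0.4 .
\]
\end{lemma}

\begin{proof}
We may assume that the algorithm is deterministic and queries a set $Q$ of exactly $\lfloor N/100\rfloor$ indices. By symmetry, each query lies in $T$ with probability $k/N$. Hence $\Pr[|Q\cap T|>k/10]\le0.1$.

Let $\hat T=\{i:(\hat b_i-u_i)/\sigma\ge1/2\}$. On the event in the statement, $|\hat T\triangle T|\le k/100$. If also $|Q\cap T|\le k/10$, then
\begin{equation}\label{eq:guess}
|\hat T|\le1.01k\qquad\text{and}\qquad|(\hat T\cap T)\setminus Q|\ge0.89k.
\end{equation}
Given the answers, $\hat T$ is fixed, and each index outside $Q$ lies in $T$ with probability at most $k/(0.99N)\le25/99$. By Markov's inequality, \eqref{eq:guess} has probability at most $1.01\cdot(25/99)/0.89<0.3$.
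\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take a spike system of size $N$ and a uniformly random $T$. With probability at least $1/2$, we have $\OPT_b\le\kappa k|\sigma|^p$. The algorithm therefore achieves the event of Lemma~\ref{lem:hidden} with probability at least $0.45$. So it makes more than $N/100$ queries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}(b) and (c)]
Let $\delta=2^{-p}/200$. Suppose that we have numbers $t_0,t_1$ with $\sigma=f(t_1)-f(t_0)\ne0$, a matrix $A$ with $n\ge4$ rows $a_i$, and vectors $x_0,\dots,x_n$ such that, for all $j\in[n]$,
\begin{equation}\label{eq:star}
\ip{a_j}{x_0}=t_0,\qquad\ip{a_j}{x_j}=t_1,\qquad\sum_{i\ne j}|f(\ip{a_i}{x_j})-f(t_0)|^p\le\frac{\delta|\sigma|^p}{K}.
\end{equation}
Take $B=|\sigma|$ and $b=f(Ax_0)+\sigma e_j$ for a uniformly random $j$. Then $K\cdot\OPT+\delta B^p\le2\delta|\sigma|^p$. By Lemma~\ref{lem:hidden} with $k=1$, more than $n/100$ queries are necessary. The identity matrix satisfies~\eqref{eq:star} with zero error, which gives the bound $\Omega(d)$.

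The other two instances come from intervals $I\subseteq J$ with $\osc_Jf>0$. Let $t_0$ be the midpoint of $I$, and let $t_1\in J$ maximize $|f(t_1)-f(t_0)|$, so that $|\sigma|\ge\frac12\osc_Jf$. If $\ip{a_i}{x_j}\in I$ for all $i\ne j$, then the last condition in~\eqref{eq:star} follows from
\begin{equation}\label{eq:size}
n\,(2\osc_If)^p\le(\delta/K)(\osc_Jf)^p.
\end{equation}

\emph{The case $\alpha<\infty$.} Let $d$ be large, and let $\lambda=c\sqrt{d/\ln d}$ for a small constant $c$. Since $D_f(\lambda)\ge\lambda^\alpha$, we can choose $I\subseteq J$ with $|J|\le\lambda|I|$ and $\osc_Jf>\frac12\lambda^\alpha\osc_If$. Then $n=\lfloor(\delta/K)(\lambda^\alpha/4)^p\rfloor$ satisfies~\eqref{eq:size}. With positive probability, independent uniform unit vectors $y_1,\dots,y_n\in\R^{d-1}$ have pairwise inner products of absolute value $O(\sqrt{\ln n/d})$. This is at most $1/(2\lambda)$ if $c$ is small. Set
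\[
a_i=(y_i,1),\qquad x_0=(0,t_0),\qquad x_j=((t_1-t_0)y_j,\,t_0).
\]
Since $|t_1-t_0|\le\lambda|I|$, we have $\ip{a_i}{x_j}\in I$ for $i\ne j$.

\emph{The case $\alpha=\infty$.} Now $D_f(1+n^{-2})=\infty$. We can therefore choose $I\subseteq J$ with $|J|\le(1+n^{-2})|I|$ and $\osc_Jf>0$ that satisfy~\eqref{eq:size}. Then $|\sigma|>\osc_If$, so $t_1\notin I$. By symmetry, assume that $t_1$ lies to the right of $I$. Set $a_i=(1,i,i^2)$ and $x_0=(t_0,0,0)$, and choose $x_j$ so that
\[
\ip{a_i}{x_j}=t_1-|I|(i-j)^2/n^2 .
\]
Since $t_1$ is within $|I|/n^2$ of $I$, this value lies in $I$ for $i\ne j$.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $f(t)=\sgn(t)\sqrt{|t|}$, so that $\alpha(f)=1$. Let $d=2$, $\eps\le1$ and $n\ge7$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For $\delta=n^{-5p}$, every non-adaptive algorithm for~\eqref{eq:high} needs more than $n/2$ queries.
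\item For $\delta=100^{-3np}$, every algorithm for~\eqref{eq:high} needs more than $n/2=\Omega(\log(1/\delta))$ queries.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $b$ and $b'$ differ only at $j$ and have no valid output in common. If the algorithm, run on $b$, queries $j$ with probability at most $1/2$, then its two success probabilities sum to at most $3/2<1.8$. Given an algorithm with at most $n/2$ queries, we construct such a pair.

(a) Let $a_i=(1,i)$, $x_0=0$ and $B=n^2$. Choose $j$ that is queried with probability at most $1/2$. Put $b_i=f(i-j)$ and $b'=b+n^{-2}e_j$. The vector $(-j,1)$ fits $b$ exactly. The vector $(n^{-4}-j,1)$ fits $b'$ with loss at most $n^{1-4p}\le n^{-3p}$. On either input, a valid output predicts the $j$-th label within $3n^{-3}$. The two labels differ by $n^{-2}>6n^{-3}$.

(b) Let $t=100$, $a_i=(t^{6i},t^{2i})$, $x_0=(1,0)$ and $B=t^{3n}$, so that $\delta B^p=1$. Put $b=f(Ax_0)$, and choose $j$ that is queried with probability at most $1/2$ on $b$. Put $b'=b+t^{3j}e_j$. For $x=(1,3t^{4j})$,
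\[
f(\ip{a_i}{x})-b_i=t^{3i}\bigl(\sqrt{1+3t^{4(j-i)}}-1\bigr).
\]
This equals $t^{3j}$ for $i=j$ and is at most $2t^{3j-|i-j|}$ otherwise. Hence $\norm{f(Ax)-b'}_p\le4t^{3j}/99$. A valid output predicts the $j$-th label within $1$ on $b$, and within $1+8t^{3j}/99$ on $b'$. The two labels differ by $t^{3j}$.
\end{proof}

\appendix

\section{Additional Preliminaries}

\begin{lemma}\label{lem:info}
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item If $X\in[0,1]$ has mean $m>0$, then $\Ent X\ge(\E|X-m|)^2/(2m)$ and $\frac12\Var X\le\Ent X\le\Var X/m$.
\item If $X,Y\ge0$, then $\Ent(X+Y)\le\Ent X+\Ent Y$.
\item If $\tau\in\{0,1\}$ and $P=\E[\tau\mid W]$, then $\bI(\tau;W)=\Ent P+\Ent(1-P)$.
\item If $X$ takes at most $q$ nonzero values and $\Pr[X\ne0]\le t$, then $\bH(X)\le t\ln(e/s)$ for every $0<s\le\min\{1,t/q\}$.
\item If $\nu',\nu$ are distributions on a finite set containing $0$, then
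\[
\TV(\nu',\nu)^2\le2\bigl((1-\nu'(0))+(1-\nu(0))\bigr)\KL(\nu'\|\nu).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (1) is Pinsker's inequality for the density $X/m$. The others follow from $(x\ln x)''\ge1$ on $(0,1]$ and from $\ln x\le x-1$. Part (2) is the log-sum inequality, and (3) follows from the definitions.

For (4), compare the law of $X$ with the distribution whose weights are proportional to $1$ at $0$ and to $s$ at every other value. Gibbs' inequality gives $\bH(X)\le t\ln(1/s)+\ln(1+qs)$.

For (5), note that $\TV(\nu',\nu)\le\sum_{y\ne0}|\nu'(y)-\nu(y)|$. Write each term as $(\sqrt{\nu'(y)}+\sqrt{\nu(y)})\,|\sqrt{\nu'(y)}-\sqrt{\nu(y)}|$. Then apply Cauchy--Schwarz and the bound $\sum_y(\sqrt{\nu'(y)}-\sqrt{\nu(y)})^2\le\KL(\nu'\|\nu)$.
\end{proof}

\section{Localizing the Regret}\label{app:local}

Recall that $b\sim\mu$, that $h=h_b$, and that $c_i$ attains the minimum in~\eqref{eq:potential}.

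\begin{lemma}\label{lem:local}
There is a moderate $\gamma\in(0,1/2)$ with the following property. Suppose $R(\mu)>\eps V(\mu)$. Then there are a nonempty set $I\subseteq[n]$, numbers $\pi>0$ and $0<|\sigma|\le2$, a set $E\subseteq\{y:|y|\ge|\sigma|\}$, and a $1$-Lipschitz function $G:\R\to[-1,1]$ vanishing on $[-\gamma,\gamma]$, such that the variables
\[
z_i=\frac{h(a_i)-c_i}{\sigma},\qquad\tau_i=\one[b_i-c_i\in E]
\]
satisfy the following.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $|I|\,\pi|\sigma|^p\ge\gamma\Psi(\mu)$.
\item $\E\tau_i\le\pi$ and $\E\bigl(|z_i|^p+\rho_h(a_i)/|\sigma|^p\bigr)\le\pi$ for all $i\in I$.
\item $|\Cov(\tau_i,G(z_i))|\ge\gamma\pi$ for all $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y_i=b_i-c_i$, $Z_i=h(a_i)-c_i$ and $Z_i'=h'(a_i)-c_i$. Define
\[
r_i=\E|Z_i'-Y_i|^p-\E|Z_i-Y_i|^p,\qquad m_i=\E\bigl(|Y_i|^p+|Z_i|^p+\rho_h(a_i)\bigr).
\]
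Then $R=\sum_ir_i$, $m_i\ge\delta$ and $r_i\le\min\{2^p,2^{p-1}m_i\}$.

\emph{Coordinates with large regret.} By Lemma~\ref{lem:potential} and $V<R/\eps$, we have $\Psi\le2\Lambda R/\eps$. Since $|Z_i|^p\le2^{p-1}(|Y_i|^p+|Z_i-Y_i|^p)$, we also have
\[
\sum_im_i\le2^p(\Psi+V)\le3\cdot2^p\Lambda R/\eps .
\]
Let $\gamma_0=\eps/(6\cdot2^p\Lambda)$ and $I_0=\{i:r_i\ge\gamma_0m_i\}$. The coordinates outside $I_0$ contribute at most $R/2$ to the regret. Hence
\begin{equation}\label{eq:I0}
\sum_{i\in I_0}m_i\ge2^{-p}R\ge\gamma_0\Psi,\qquad\text{and}\qquad\delta\le m_i\le2^p/\gamma_0\ \text{ for }i\in I_0.
\end{equation}

\emph{Splitting into scales.} Let $\mathcal D(z,y)=|z-y|^p-|z|^p-|y|^p$. Since $Z_i$ and $Z_i'$ have the same law, $r_i=\E\mathcal D(Z_i',Y_i)-\E\mathcal D(Z_i,Y_i)$. The mean value theorem gives
\begin{equation}\label{eq:cross}
|\mathcal D(z,y)|\le C_p\min\{|y|,|z|\}\max\{|y|,|z|\}^{p-1}.
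\end{equation}
Let $\theta=c_p\gamma_0$ for a small constant $c_p$, and define
\[
\cS=\{\pm\theta\delta^{1/p}(1+\theta)^j:j=0,1,\dots\}\cap[-2,2],\qquad E_\sigma=\{y:1\le y/\sigma<1+\theta\}.
\]
The number $|\cS|$ is moderate. The sets $E_\sigma$, for $\sigma\in\cS$, are disjoint and cover $\{\theta\delta^{1/p}\le|y|\le2\}$. Let $\chi$ equal $1$ on $[2\theta,1/\theta]$, vanish outside $[\theta,2/\theta]$, and interpolate linearly in between. Put $G_0(t)=\mathcal D(t,1)\chi(|t|)$. Its supremum norm and its Lipschitz constant are bounded by a moderate number.

We claim that, for all $|y|\le2$ and all $z$,
\begin{equation}\label{eq:approx}
\Bigl|\mathcal D(z,y)-\sum_{\sigma\in\cS}|\sigma|^p\,\one[y\in E_\sigma]\,G_0(z/\sigma)\Bigr|\le C_p\theta\bigl(|y|^p+|z|^p+\delta\bigr).
\end{equation}
If $|y|<\theta\delta^{1/p}$, the sum vanishes and~\eqref{eq:cross} gives the claim. Suppose instead that $y\in E_\sigma$. Replacing $y$ by $\sigma$ changes $\mathcal D(z,y)$ by at most $C_p\theta|y|(|y|+|z|)^{p-1}$. Next, $\mathcal D(z,\sigma)=|\sigma|^p\mathcal D(z/\sigma,1)$. Finally, the cutoff $\chi$ has an effect only if $|z|\le2\theta|\sigma|$ or $|z|\ge|\sigma|/\theta$. In those cases~\eqref{eq:cross} gives $|\mathcal D(z,\sigma)|\le C_p\theta(|y|^p+|z|^p)$. This proves~\eqref{eq:approx}.

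Apply~\eqref{eq:approx} to $(Z_i',Y_i)$ and to $(Z_i,Y_i)$. Since $Z_i'$ is independent of $Y_i$,
\[
r_i\le\sum_{\sigma\in\cS}|\sigma|^p\,\bigl|\Cov(\one[Y_i\in E_\sigma],G_0(Z_i/\sigma))\bigr|+2C_p\theta m_i .
\]
Choose $c_p$ so that the last term is at most $\gamma_0m_i/2$. Then each $i\in I_0$ has a scale $\sigma_i\in\cS$ whose term in the sum is at least $\gamma_0m_i/(2|\cS|)$.

\emph{Choosing one scale.} Group the indices of $I_0$ according to $\sigma_i$ and the dyadic interval $(m/2,m]$ that contains $m_i$. By~\eqref{eq:I0}, the number of groups is bounded by a moderate number. Let $I$ be the group with the largest sum of the $m_i$, and let $\sigma$ and $m$ be its parameters. Put $\pi=m/|\sigma|^p$ and $E=E_\sigma$. Let $G$ be $G_0$ divided by a sufficiently large moderate number. Part (b) follows from the definition of $m_i$ and Markov's inequality. Parts (a) and (c) hold for a sufficiently small moderate $\gamma\le\theta$.
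\end{proof}

\section{Compression with Abstention}\label{app:compress}

This appendix contains the only use of the spike dimension in the proof of Theorem~\ref{thm:progress}.

\begin{lemma}\label{lem:compress}
For every moderate $\beta\in(0,1/2)$ there is a moderate $L_0$ with the following property. Let $N\ge L_0(1+\spk_\kappa(\cH,\rho/L_0))$, $a_1,\dots,a_N\in\cX$, $c\in[-1,1]^N$ and $0<|\sigma|\le2$. Let $h$ be a random hypothesis with finite support. Suppose that $z_j=(h(a_j)-c_j)/\sigma$ satisfies
\begin{equation}\label{eq:moment}
\E\bigl(|z_j|^p+\rho_h(a_j)/|\sigma|^p\bigr)\le\pi\qquad\text{for all }j\in[N].
\end{equation}
Then there are a function $W$ of $h$ and functions $\hat z_j\in\R\cup\{\perp\}$ of $W$ such that
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\bH(W)\le\beta\pi N$;
\item $\Pr[\hat z_j\ne{\perp}\text{ and }|z_j-\hat z_j|>\beta]\le2\beta\pi$ for all $j$;
\item $\sum_j\Pr[\hat z_j={\perp}]\le\beta N$.
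\end{enumerate}
\end{lemma}

\begin{proof}
Since $\rho\ge\delta$, we have $\pi\ge2^{-p}\delta$.

\paragraph{Parameters.}
Choose a moderate $M\ge1$ with $M^{-p}\ln(e(2M)^p/\delta)\le\beta/2$. Define, in order,
\begin{gather*}
\eta=\frac\beta2\Bigl(\frac{\kappa}{176}\Bigr)^{1/p},\qquad
\Sigma=\eta\mathbb Z\cap[-M,M],\qquad q=|\Sigma|,\qquad
\Xi=\eta^{-p}\ln\frac{2^peq}{\delta},\\
\zeta=\frac{\beta}{2q},\qquad
\lambda=\frac{\beta\zeta\eta^p}{q^2},\qquad
L_1=\frac{8}{\beta\lambda\zeta\eta^p},\qquad
J=\bigl\lceil(2(2M)^p\,\Xi L_1)^2\bigr\rceil .
\end{gather*}
All these numbers are moderate. Put
\[
m=\bigl\lceil32\bigl(1+\spk_\kappa(\cH,\rho/L_1)\bigr)/(\lambda\zeta)\bigr\rceil .
\]
Take a moderate $L_0\ge L_1$ large enough that the assumption on $N$ implies $N\ge2Jm\Xi/\beta$.

\paragraph{Rounding.}
Let $\cB=\{j:|z_j|>M\}$. Define $\bar z_j\in\Sigma$ by rounding $z_j$ toward zero if $j\notin\cB$, and set $\bar z_j=0$ if $j\in\cB$. Markov's inequality and Lemma~\ref{lem:info}(4) give
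\begin{equation}\label{eq:rounding}
\Pr[j\in\cB]\le\pi M^{-p}\le\beta\pi,\quad
\bH(\cB)\le\frac{\beta\pi N}{2},\quad
\Pr[\bar z_j\ne0]\le\pi\eta^{-p}\le\Xi\pi,\quad
\bH(\bar z_j)\le\Xi\pi .
\end{equation}

\paragraph{Pinning.}
Let $j_1,j_2,\dots$ be uniform in $[N]$, independent of each other and of $h$. Define
\[
W_t=\bigl(\cB,(j_l,\bar z_{j_l})_{l\le t}\bigr),\qquad e_t=\bH(\bar z_{j_{t+1}}\mid W_t,j_{t+1}).
\]
Conditioning reduces entropy, so $\Xi\pi\ge e_0\ge e_1\ge\dots\ge0$. Fix $t\in\{0,m,\dots,(J-1)m\}$ with
\begin{equation}\label{eq:plateau}
e_t-e_{t+m}\le\Xi\pi/J.
\end{equation}
Let $\nu_j$ be the conditional law of $\bar z_j$ given $W_t$. Let $u_j$ be its smallest mode, so that $\nu_j(u_j)\ge1/q$. Define
\[
\hat z_j=\begin{cases}
\perp&\text{if }\nu_j(\{y:|y-u_j|\ge\beta/2\})>\beta\pi,\\
u_j&\text{otherwise.}
\end{cases}
\]

For any fixed values of $j_1,\dots,j_t$, the variable $W=W_t$ is a function of $h$. It satisfies (a), because $\bH(W)\le\beta\pi N/2+Jm\Xi\pi$. It satisfies (b), because $|z_j-u_j|>\beta$ implies that $j\in\cB$ or $|\bar z_j-u_j|\ge\beta/2$. It therefore suffices to prove (c) on average over $j_1,\dots,j_t$.

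Suppose instead that $\Pr[\hat z_j={\perp}]>\beta$, where the probability is over $W_t$ and an independent uniform $j$. In particular, $\beta\pi<1$. We will construct a spike system for $\rho/L_1$ whose size exceeds the spike dimension.

If $\hat z_j={\perp}$, then some $v\in\Sigma$ with $|v-u_j|\ge\beta/2$ has $\nu_j(v)\ge\beta\pi/q$. The difference $v-u_j$ has fewer than $2q$ possible values. Hence there is a fixed $\Delta$ with $|\Delta|\ge\beta/2$ such that
\begin{equation}\label{eq:usable}
\Pr\bigl[\nu_j(u_j+\Delta)\ge\beta\pi/q\bigr]\ge\zeta .
\end{equation}
Call $j$ \emph{usable} if the event in~\eqref{eq:usable} occurs. This property is determined by $W_t$. A usable index does not belong to $\cB$, since $\nu_j$ is a point mass for $j\in\cB$.

\paragraph{Coupling with independent values.}
For $l\in[m]$, we use a superscript $l$ for objects with the index $j_{t+l}$, such as $a^l,c^l,z^l,\bar z^l,u^l$ and $\nu^l$. Let $\tilde\nu^l$ be the law of $\bar z^l$ given $W_{t+l-1}$ and $j_{t+l}$. By~\eqref{eq:plateau},
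\[
\E\KL(\tilde\nu^l\|\nu^l)=e_t-e_{t+l-1}\le\Xi\pi/J .
\]
Lemma~\ref{lem:info}(5), Cauchy--Schwarz and~\eqref{eq:rounding} now give $\E\TV(\tilde\nu^l,\nu^l)\le2\Xi\pi/\sqrt J$.

For $l=1,\dots,m$ in turn, use fresh randomness to draw $y^l$ from a maximal coupling of $\tilde\nu^l$ and $\nu^l$, conditioned on its first coordinate being $\bar z^l$. This does not change the joint law of $h$ and the indices. Given $W_{t+l-1}$, all the indices, and $y^1,\dots,y^{l-1}$, the variable $\bar z^l$ has law $\tilde\nu^l$, and so $y^l$ has law $\nu^l$. Thus, given
\[
\Omega=(W_t,j_{t+1},\dots,j_{t+m}),
\]
the variables $y^l$ are independent with laws $\nu^l$. Moreover,
\begin{equation}\label{eq:mismatch}
\sum_{l=1}^m\Pr[y^l\ne\bar z^l]\le\frac{2\Xi\pi m}{\sqrt J}\le\frac{\pi m}{(2M)^pL_1}.
\end{equation}

\paragraph{Rejection sampling.}
Put
\[
\pi'=\min\Bigl\{\frac18,\frac{q\pi}{\zeta\eta^p}\Bigr\}\ge\frac{\beta\pi}{8}.
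\]
Using independent coins, keep each $l$ for which $j_{t+l}$ is usable with probability
\[
\frac{\lambda(1-\pi')}{\nu^l(u^l)}\ \text{ if }y^l=u^l,\qquad\qquad
\frac{\lambda\pi'}{\nu^l(u^l+\Delta)}\ \text{ if }y^l=u^l+\Delta .
\]
In all other cases, discard $l$. The first probability is at most $\lambda q\le1$. The second is at most $\lambda q^2/(\beta\zeta\eta^p)=1$. Let $S$ be the set of kept indices, and let $T=\{l\in S:y^l=u^l+\Delta\}$.

Given $\Omega$, each $l$ with a usable index is kept with probability $\lambda$. Given $\Omega$ and $S$, the set $T$ contains each element of $S$ independently with probability $\pi'$. By~\eqref{eq:usable},
\begin{equation}\label{eq:ET}
\E|S|\ge\lambda\zeta m,\qquad\E|T|=\pi'\,\E|S|,\qquad\eta^p\,\E|T|\ge\pi m/L_1 .
\end{equation}

\paragraph{The fitting error.}
We bound the expectation of
\[
\mathrm{Err}=\sum_{l\in S}\Bigl(|z^l-y^l|^p+\frac{\rho_h(a^l)}{L_1|\sigma|^p}\Bigr)
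\]
in four parts. Recall that $|z^l|\le M$ for $l\in S$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item By~\eqref{eq:moment} and~\eqref{eq:ET}, the regularizers contribute at most $\pi m/L_1\le\eta^p\E|T|$.
\item An index with $y^l\ne\bar z^l$ has error at most $(2M)^p$. By~\eqref{eq:mismatch} and~\eqref{eq:ET}, such indices contribute at most $\eta^p\E|T|$.
\item An index with $y^l=\bar z^l$ has error at most $\min\{\eta,|z^l|\}^p$. Those in $T$ therefore contribute at most $\eta^p\E|T|$.
\item It remains to consider the indices in $S\setminus T$ with $y^l=\bar z^l$. If $\pi'=1/8$, they contribute at most $\eta^p\E|S|=8\eta^p\E|T|$. Otherwise we use the fact that the coin which keeps such an index succeeds with probability at most $\lambda q$. Their contribution is then at most
\[
\lambda q\sum_{l=1}^m\E|z^l|^p\le\lambda q\pi m=\eta^p\pi'\lambda\zeta m\le\eta^p\E|T|.
\]
\end{enumerate}
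Altogether, $\E\,\mathrm{Err}\le11\eta^p\E|T|$.

\paragraph{Extracting a spike system.}
Let $N_0=\lambda\zeta m/2$, so that $N_0\ge16(1+\spk_\kappa(\cH,\rho/L_1))$. Let $\cA$ be the event that $|S|\ge N_0$ and $1\le|T|\le|S|/4$. When $|S|\ge16$, Markov's inequality gives
\[
\E\bigl[|T|\,\one[|T|\le|S|/4]\bigm|\Omega,S\bigr]=\pi'|S|\cdot\Pr\bigl[1+\Bin(|S|-1,\pi')\le|S|/4\bigr]\ge\pi'|S|/4 .
\]
Also, $\E\bigl[|S|\,\one[|S|\ge N_0]\bigr]\ge\E|S|-N_0\ge\E|S|/2$. Hence $\E[|T|\one_\cA]\ge\E|T|/8>0$, and
\[
\E[\mathrm{Err}\cdot\one_\cA]\le88\eta^p\,\E[|T|\one_\cA].
\]
We can therefore fix values of $\Omega$, $S$ and $k=|T|$, of positive probability and consistent with $\cA$, given which $\mathrm{Err}$ has mean at most $88\eta^pk$. Under this conditioning, $T$ is a uniform $k$-subset of $S$. By Markov's inequality, for at least half of these subsets some $h\in\cH$ has
\[
\mathrm{Err}\le176\eta^pk\le\kappa k|\Delta|^p .
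\]

Multiply this inequality by $|\sigma|^p$. It says that the points $(a^l)_{l\in S}$, the base labels $c^l+\sigma u^l$ and the height $\sigma\Delta$ satisfy the inequality of Definition~\ref{def:spike} for $\rho/L_1$. Both $u^l$ and $u^l+\Delta$ are possible values of $\bar z^l$. Since we rounded toward zero, each of the two labels at $a^l$ lies between $c^l$ and a prediction, and hence in $[-1,1]$. We have obtained a spike system of size $|S|\ge N_0>\spk_\kappa(\cH,\rho/L_1)$, which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:progress}}\label{app:progress}

Apply Lemma~\ref{lem:local}, and write $\bar\tau_i=\E\tau_i$. Put $\beta=\gamma^{p+2}/2^{p+4}$, and let $L_0$ be given by Lemma~\ref{lem:compress}. If $\spk_\kappa(\cH,\rho/L_0)$ is infinite, take $Q=[n]$, after which the potential is zero. Otherwise let $N=\lceil L_0(1+\spk_\kappa(\cH,\rho/L_0))\rceil$.

\paragraph{The description is informative.}
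Fix any $i_1,\dots,i_N\in I$, and apply Lemma~\ref{lem:compress} to the points $a_{i_1},\dots,a_{i_N}$. Consider one $j\in[N]$, and abbreviate $\tau=\tau_{i_j}$, $\bar\tau=\bar\tau_{i_j}$, $z=z_{i_j}$ and $\hat z=\hat z_j$. Put $P=\E[\tau\mid W]$, $\chi=\one[\hat z={\perp}]$ and $G(\perp)=0$. Then
\[
G(z)=G(\hat z)+\chi G(z)+(1-\chi)\bigl(G(z)-G(\hat z)\bigr).
\]
Since $\hat z$ is a function of $W$, the first two terms satisfy
\begin{align*}
|\E[(\tau-\bar\tau)G(\hat z)]|&\le\E[(1-\chi)|P-\bar\tau|],\\
|\E[(\tau-\bar\tau)\chi G(z)]|&\le\E[(\tau+\bar\tau)\chi]\le\E[\chi|P-\bar\tau|]+2\pi\E\chi .
\end{align*}
For the third term, suppose that $|z-\hat z|\le\beta\le\gamma/2$. Then $|G(z)-G(\hat z)|\le\beta$, and the difference vanishes unless $|z|\ge\gamma/2$. The latter event has probability at most $(2/\gamma)^p\pi$. Together with Lemma~\ref{lem:compress}(b), this gives
\[
\E[(1-\chi)|G(z)-G(\hat z)|]\le\beta(2/\gamma)^p\pi+4\beta\pi .
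\]

Let $d_j=\E|P-\bar\tau|$. Sum these bounds over $j$, and use Lemmas~\ref{lem:local}(c) and~\ref{lem:compress}(c). We obtain
\[
\gamma\pi N\le\sum_jd_j+\beta\bigl(6+(2/\gamma)^p\bigr)\pi N\le\sum_jd_j+\gamma\pi N/2 .
\]
By Lemma~\ref{lem:info}(1) and (3), $\bI(\tau_{i_j};W)\ge d_j^2/(2\pi)$. Cauchy--Schwarz then gives
\[
\sum_j\bI(\tau_{i_j};W)\ge\gamma^2\pi N/8 .
\]

\paragraph{The labels are dependent.}
We have $\bH(\tau_{i_1},\dots,\tau_{i_N})\le\bH(W)+\sum_j\bH(\tau_{i_j}\mid W)$. By the chain rule and $\bH(W)\le\gamma^2\pi N/16$,
\[
\sum_j\bI(\tau_{i_j};\tau_{i_1},\dots,\tau_{i_{j-1}})\ge\sum_j\bI(\tau_{i_j};W)-\bH(W)\ge\gamma^2\pi N/16 .
\]
Replacing the earlier bits by the labels $b_{i_1},\dots,b_{i_{j-1}}$ can only increase the left-hand side. The inequality holds for every choice of indices, so we may average it over independent uniform $i_1,\dots,i_N\in I$. For some $j$ and some $Q=\{i_1,\dots,i_{j-1}\}$, which has size at most $N-1$, we obtain
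\begin{equation}\label{eq:gain}
\sum_{i\in I}\bI(\tau_i;b_Q)\ge\gamma^2\pi|I|/16 .
\end{equation}

\paragraph{The potential decreases.}
Let $i\in I$ and $P_i=\E[\tau_i\mid b_Q]$. We have
\[
\gamma\pi\le|\Cov(\tau_i,G(z_i))|\le\E|\tau_i-\bar\tau_i|\le2\pi(1-\bar\tau_i),
\]
so $1-\bar\tau_i\ge\gamma/2$. By Lemma~\ref{lem:info}(1), $\Ent(1-P_i)\le(2/\gamma)\Var P_i\le(4/\gamma)\Ent P_i$. Lemma~\ref{lem:info}(3) therefore gives $\Ent P_i\ge(\gamma/5)\,\bI(\tau_i;b_Q)$.

Let $\nu_i$ be the law of $b_i$, and let $\nu_i'$ be its law given $b_Q$. Using the old center $c_i$ in the definition of $\psi(\nu_i')$, we find for every $i\in[n]$ that
\[
\psi(\nu_i)-\E\psi(\nu_i')\ge\sum_{y\in\cY}|y-c_i|^p\,\Ent\nu_i'(y)\ge0 .
\]
For $i\in I$, retain only the terms with $y-c_i\in E$. The corresponding variables $\nu_i'(y)$ sum to $P_i$. By Lemma~\ref{lem:info}(2), these terms total at least $|\sigma|^p\Ent P_i$. Combining this with~\eqref{eq:gain} and Lemma~\ref{lem:local}(a),
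\[
\Psi(\mu)-\E\Psi(\mu|b_Q)\ge\frac{\gamma^3}{80}\,|I|\,\pi|\sigma|^p\ge\frac{\gamma^4}{80}\,\Psi(\mu).
\]
The theorem follows with $\xi=\gamma^4/80$.\qed

\section{Proof of Lemma~\ref{lem:subspace}}\label{app:subspace}

For each $X$ with $|X|\le\theta k$, apply Lemma~\ref{lem:lewis} to the restriction of $\cV$ to $[N]\setminus X$. Call $i\notin X$ \emph{light} for $X$ if $\norm{U_i}_2^r\le16d/N$. At most $N/16$ indices outside $X$ fail to be light. Put
\[
\omega=\sqrt d\,(16\Gamma k/N)^{1/r}.
\]
If $z\in\cV$ and $\sum_{i\notin X}|z_i|^r\le\Gamma k$, then the restriction of $z$ equals $Ux$ with $\norm x_2\le d^{1/2-1/r}(\Gamma k)^{1/r}$. In particular, $|z_i|\le\norm{U_i}_2\norm x_2\le\omega$ for light $i$.

For each such $z$ and each $\varphi\in\cP$, define $g\in[0,1]^N$ by $g_i=\varphi_i(z_i)$ if $i$ is light, and $g_i=1$ otherwise. Let $\cG_{X,\varphi}$ be the set of these vectors as $z$ varies. For $v\in\R^N$, put
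\[
\Phi_{X,\varphi}(v)=\sup_{g\in\cG_{X,\varphi}}\Bigl(\ip vg-\frac kN\sum_ig_i\Bigr),\qquad\Phi(v)=\max_{X,\varphi}\Phi_{X,\varphi}(v).
\]

\paragraph{A lower bound on $\Phi$.}
Let $T$ satisfy the hypothesis. The corresponding $g$ equals $1$ on $T$, and $\sum_ig_i\le k+\theta k+N/16\le3N/8$. Hence $\Phi(\one_T)\ge5k/8$. The same $g$ shows that $\Phi(\one_{T'})\ge-3k/8$ for every $T'$. For a uniformly random $k$-subset $T$, it follows that $\E\Phi(\one_T)\ge k/8$.

\paragraph{An upper bound on $\Phi$.}
Draw $i_1,\dots,i_k$ independently and uniformly from $[N]$, and let $v=\sum_le_{i_l}$. Complete $\{i_1,\dots,i_k\}$ uniformly at random to a $k$-subset $T$. Then $T$ is uniform and $\E[v\mid T]=\one_T$. Since $\Phi$ is convex, $\E\Phi(\one_T)\le\E\Phi(v)$. This is Hoeffding's comparison of sampling with and without replacement~\cite{Hoeffding63}.

Let $\varepsilon_1,\dots,\varepsilon_k$ be independent random signs. Symmetrization and the contraction principle~\cite{LT91} give
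\[
\E\Phi_{X,\varphi}(v)\le2\,\E\sup_z\sum_{l:\,i_l\text{ light}}\varepsilon_lz_{i_l}
\le2d^{1/2-1/r}(\Gamma k)^{1/r}\,\E\Bigl\|\sum_{l:\,i_l\text{ light}}\varepsilon_lU_{i_l}\Bigr\|_2\le2\omega\sqrt k .
\]
Changing one $i_l$ changes $\Phi_{X,\varphi}(v)$ by at most $1$. By the bounded differences inequality, its deviation from its mean is subgaussian with variance proxy $k/4$. By~\eqref{eq:theta}, there are at most $(eN/(\theta k))^{\theta k}\le\exp(2^{-8}k)$ sets $X$. Therefore
\begin{equation}\label{eq:final}
\frac k8\le\max_{X,\varphi}\E\Phi_{X,\varphi}(v)+\sqrt{\frac k2\bigl(2^{-8}k+\ln|\cP|\bigr)} .
\end{equation}

\paragraph{Conclusion.}
Suppose first that $k\ge2^8\ln|\cP|$. Then~\eqref{eq:final} gives $k/8\le2\omega\sqrt k+k/16$. So $\omega\ge\sqrt k/32\ge k^{1/r}/32$, which means that $N\le16\cdot32^r\,\Gamma d^{r/2}$.

Now suppose that $k<2^8\ln|\cP|$. We claim that $\omega\ge1/2$. Otherwise, for each $T$ satisfying the hypothesis and each index $i$ that is light for its set $X$, the value $\one_T(i)=\varphi_i(z_i)$ is the unique integer nearest to $\varphi_i(0)$. We could then replace $\cP$ by a single tuple of constant functions, because the argument above uses $\varphi_i(z_i)=\one_T(i)$ only at light indices. In that case~\eqref{eq:final} would give $k/8\le k/16$, which is false. Hence $\omega\ge1/2$, and
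\[
N\le16\cdot2^r\,\Gamma kd^{r/2}\le2^{r+12}\,\Gamma d^{r/2}\ln|\cP|.
\]
This completes the proof.\qed

\end{document}
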